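# Exact convergence rates of best $M$-term polynomial approximations for parameterized elliptic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic error of best $M$-term Taylor and Legendre approximations for diffusion equations whose coefficient depends affinely on $N$ parameters. Earlier analyses estimate series of coefficient bounds; our results concern the solution itself. For every uniformly elliptic problem, we prove that the error has an exact rate $\exp(-(1+o(1))(\kappa M)^{1/N})$, with $\kappa\in(0,\infty]$, and that the best index sets have a limiting shape in each parity class. For arbitrary fluctuation modes, any nonzero forcing term and a generic mean coefficient, we compute the shape and $\kappa$ explicitly from the input coefficient. The shape need not be convex. The quasi-optimal sets derived from polydiscs and polyellipses are its convex, downward closed hull, and can be larger by a factor exponential in $N$. We give a new a priori coefficient estimate whose index sets attain the exact rate.

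## 1. Introduction

We consider the family of boundary value problems
$$
-\nabla\cdot(a(x,y)\nabla u(x,y))=f(x)\ \text{ in }D,\qquad u=0\ \text{ on }\partial D, \tag{1.1}
$$
indexed by $y\in\Gamma=[-1,1]^N$, with
$$
a(x,y)=a_0(x)+\sum_{i=1}^N y_i\psi_i(x).
$$
The vector $y$ may collect design variables, or random variables describing an uncertain medium. In either situation one wants an inexpensive surrogate for the map $y\mapsto u(y)$. A standard choice is a Taylor or Legendre expansion restricted to $M$ multi-indices. The smallest error $E_M$ over all choices of these indices, the *best $M$-term error*, is the benchmark for such methods.

Cohen, DeVore and Schwab [9, 10] bounded the expansion coefficients, in [10] by continuing $u$ to complex polydiscs and polyellipses. They deduced dimension-independent algebraic rates, later improved for locally supported $\psi_i$ in [3]. For finite $N$, *quasi-optimal* methods retain the indices with the $M$ largest bounds. Beck, Nobile, Tamellini and Tempone [5] proved sub-exponential convergence of such methods. Tran, Webster and Zhang [17] obtained, for a general class of bounds, the estimate
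$$
C M\exp\Big(-\Big(\frac{M}{(1+\varepsilon)|\mathcal Q|}\Big)^{1/N}\Big),
$$
where $|\mathcal Q|$ is the volume of the limiting shape of the quasi-optimal sets.

The matching lower bound in [17] is a statement about the series of bounds. Similarly, the optimality results of [7] concern model classes of analytic functions. These works leave open how fast $E_M$ decays for a solution of (1.1), and whether quasi-optimal sets are close to the best ones.

In this work we answer both questions. Let $K$ be the convex hull of the essential range of $(\psi_1/a_0,\dots,\psi_N/a_0)$. Put $\omega(\lambda)=e^\lambda$ for Taylor expansions and $\omega(\lambda)=\cosh\lambda$ for Legendre expansions, and define
$$
b_K(\nu)=\min_{p\in K}\ \sup\Big\{\lambda\cdot\nu:\ \sum_i|p_i|\,\omega(\lambda_i)\le1\Big\},\qquad \mathcal P_K=\{\nu\ge0:\ b_K(\nu)\le 1\}.
$$
We prove the following.

1. The coefficient of index $\nu$ is at most a polynomial in $|\nu|$ times $e^{-b_K(\nu)}$ (Theorem 1).
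2. For **every** uniformly elliptic problem, $M^{-1/N}\log E_M$ has a limit, given by a volume formula (Theorem 3).
3. For every $\psi_1,\dots,\psi_N$, every $f\ne0$, and every continuous $a_0$ outside a countable union of hypersurfaces,
$$
\lim_{M\to\infty}M^{-1/N}\log E_M=-|\mathcal P_K|^{-1/N}, \tag{1.2}
$$
and the best index sets are asymptotically dilates of $\mathcal P_K$ (Theorem 4). The exceptional set cannot be omitted.
4. For these problems, the quasi-optimal sets of [17] converge at exactly the rate $\exp(-(1+o(1))(M/|\mathcal Q|)^{1/N})$. Their shape $\mathcal Q$ is the convex, downward closed hull of $\mathcal P_K$ (Corollary 1). It is optimal for disjointly supported $\psi_i$, but $|\mathcal Q|/|\mathcal P_K|$ can grow exponentially with $N$, and can be arbitrarily large already for $N=2$.

Our approach writes $u(y)$ as a superposition of the functions $(1+y\cdot p)^{-1}$, $p\in K$, against a distribution supplied by the Weyl functional calculus [2]. The expansion coefficients become moments of a distribution. We prove that moments grow regularly along almost all lattice points, at a rate fixed by the support. We then locate the support by perturbing $a_0$ with rapid oscillations.

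Several ingredients have precedents. McCarthy and Putinar [14] used transforms of this kind to bound a symmetrized functional calculus on the joint numerical range. The support of the Weyl calculus for matrices, which may have gaps, is studied in [12]. Related gaps lower the growth rate of coefficients of rational generating functions [4]. Our support lemma adapts Strichartz's moment argument for the Radon transform [15], and the oscillating perturbations are in the spirit of small-amplitude homogenization [16]. Polynomial spaces attached to convex and non-convex bodies are studied in [8, 13].

Section 2 fixes the setting, and Section 3 derives the representation and the coefficient estimate. Section 4 treats general moment sequences. Section 5 establishes the exact rate for every problem. Section 6 proves (1.2) and compares it with the quasi-optimal rates.

## 2. Problem setting

Let $D\subset\mathbb R^d$, $d\ge1$, be a bounded connected Lipschitz domain. Let $V=H_0^1(D)$, with $\|v\|=\|\nabla v\|_{L^2}$, and let $f\in V^*$. All data are real, and spaces are complexified when needed.

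**Assumption 1 (Uniform ellipticity).** We have $a_0,\psi_i\in L^\infty(D)$ and $a_0-\sum_i|\psi_i|\ge a_{\min}>0$ almost everywhere.

We write $\mathcal S=\mathbb N_0^N$ and $\mathbb R^N_+=(0,\infty)^N$. For vectors, $|p|=\sum_i|p_i|$ and $[p]=(|p_1|,\dots,|p_N|)$; inequalities are componentwise, and $0^0=1$. For sets, $|\cdot|$ is Lebesgue measure. Put
$$
p(x)=\psi(x)/a_0(x),\qquad R=\text{essential range of }p(\cdot),\qquad K=\operatorname{conv}R .
$$
The set $K$ is compact and lies in $\{|p|\le\theta\}$ for some $\theta\in(0,1)$.

Let $\varrho=2^{-N}$, and let $L_\nu$ be the Legendre polynomials orthonormal in $L^2_\varrho(\Gamma)$. We treat the two expansions
$$
u(y)=\sum_{\nu\in\mathcal S}t_\nu y^\nu=\sum_{\nu\in\mathcal S}v_\nu L_\nu(y)
$$
together, writing $c_\nu$ for $t_\nu$ or $v_\nu$. In the Taylor case, as in [17], $E_M$ is the smallest coefficient tail:
$$
E_M=\min_{\#\Lambda=M}\sum_{\nu\notin\Lambda}\|t_\nu\|.
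$$
In the Legendre case, for any fixed $2\le q\le\infty$,
$$
E_M=\inf_{\#\Lambda=M}\ \inf_{w_\nu\in V}\Big\|u-\sum_{\nu\in\Lambda}w_\nu L_\nu\Big\|_{L^q_\varrho(\Gamma;V)} .
$$

For $|p|\le\theta$, $\nu\in[0,\infty)^N$ and $A\subset\{|p|\le\theta\}$, define
$$
h_p(\nu)=\sup\Big\{\lambda\cdot\nu:\ \lambda\in\mathbb R^N,\ \sum_i|p_i|\omega(\lambda_i)\le1\Big\},\qquad b_A=\inf_{p\in A}h_p,\qquad \mathcal P_A=\{\nu\ge0:b_A(\nu)\le1\},
$$
with $\inf\emptyset=\infty$. The function $h_p$ is homogeneous of degree one, depends only on $[p]$, and is nonincreasing in $[p]$. Also $h_p(\nu)\ge c|\nu|$, where $c>0$ solves $\omega(c)=1/\theta$.

Set
$$
W(\nu)=\frac{|\nu|^{|\nu|}}{\nu^\nu},\qquad r_i(p,y)=\frac{p_i(1-y_i^2)}{2(1+y\cdot p)} .
$$
We use the standard bounds
$$
(1+|\nu|)^{-N}W(\nu)\le|\nu|!/\nu!\le W(\nu),\qquad\nu\in\mathcal S. \tag{2.1}
$$

**Lemma 1.** *We have*
$$
e^{-h_p(\nu)}=W(\nu)\,[p]^\nu\ \ \text{(Taylor)},\qquad e^{-h_p(\nu)}=W(\nu)\max_{y\in\Gamma}[r(p,y)]^\nu\ \ \text{(Legendre)}.
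$$

*Proof.* We may assume $\nu\neq0$. If $p_i=0<\nu_i$ for some $i$, both sides vanish, so we exclude this case. If $q\ge0$ and $\sum q_ie^{\lambda_i}\le1$, the weighted arithmetic–geometric mean inequality gives $W(\nu)q^\nu\le e^{-\lambda\cdot\nu}$. Equality holds when $q_ie^{\lambda_i}=\nu_i/|\nu|$ for all $i$. Taking $q=[p]$, with $\lambda_i\to-\infty$ where $\nu_i=0$, proves the first formula.

For the second, use
$$
\cosh\lambda_i-\tfrac12(1-y_i^2)e^{\lambda_i}-|y_i|=\tfrac12\big(e^{-\lambda_i/2}-|y_i|e^{\lambda_i/2}\big)^2\ge0 .
$$
It shows that $\sum|p_i|\cosh\lambda_i\le1$ implies $\sum|r_i(p,y)|e^{\lambda_i}\le1$. For equality, choose $\lambda\ge0$ with $|p_i|\sinh\lambda_i$ proportional to $\nu_i$ and $\sum|p_i|\cosh\lambda_i=1$. Then $y_i=-\operatorname{sgn}(p_i)e^{-\lambda_i}$ gives $|r_i|e^{\lambda_i}=\nu_i/|\nu|$. ∎

By Lemma 1, on $\mathbb R_+^N$ either $b_A\equiv\infty$, or $-b_A-\log W$ is finite and convex. In the latter case $b_A$ is continuous there. Hence $\mathcal P_A$ is bounded and Jordan measurable, and by homogeneity
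$$
N!\,|\mathcal P_A|=\int_{\mathbb R_+^N}e^{-b_A(\nu)}\,d\nu . \tag{2.2}
$$
For compact $A$ the infimum defining $b_A$ is attained, so $\mathcal P_A=\bigcup_{p\in A}\mathcal P_{\{p\}}$.

## 3. Representation of the solutions and estimates of the polynomial coefficients

### 3.1 The Weyl representation

In this subsection, $V$ carries the inner product $(v,w)_0=\int a_0\nabla v\cdot\nabla \bar w$. Define bounded self-adjoint operators by $(T_iv,w)_0=\int\psi_i\nabla v\cdot\nabla \bar w$. With $u_0=u(0)$, we have
$$
u(y)=(I+y\cdot T)^{-1}u_0,\qquad \xi\cdot T\le\max_{p\in K}\xi\cdot p\quad(\xi\in\mathbb R^N).
$$
Following [2], define a $V$-valued distribution $U$ on $\mathbb R^N$ by
$$
\langle U,\phi\rangle=(2\pi)^{-N}\int\hat\phi(\xi)\,e^{i\xi\cdot T}u_0\,d\xi . \tag{3.1}
$$

**Lemma 2.** *The distribution $U$ is supported in $K$, and*
$$
u(y)=\big\langle U,(1+y\cdot p)^{-1}\big\rangle,\qquad y\in\Gamma. \tag{3.2}
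$$
*For every polynomial $P$ of degree at most $k$,*
$$
\|\langle U,P\rangle\|_0\le C_N(1+k)^{N+2}\|u_0\|_0\max_K|P| . \tag{3.3}
$$

*Proof.* The Fourier transform of $U$ is the entire function $e^{-i\zeta\cdot T}u_0$. The self-adjoint part of $-i\zeta\cdot T$ is $\operatorname{Im}\zeta\cdot T$, so
$$
\|e^{-i\zeta\cdot T}\|\le\exp\big(\max_{p\in K}\operatorname{Im}\zeta\cdot p\big).
$$
The Paley–Wiener–Schwartz theorem [11, Section 7.3] gives $\operatorname{supp}U\subset K$. Differentiating at $\zeta=0$ gives $\langle U,(y\cdot p)^k\rangle=(y\cdot T)^ku_0$, and the Neumann series gives (3.2).

The construction commutes with affine changes of $p$. If $K$ has empty interior, such a change makes some $T_i$ vanish, and we discard those variables. By John's theorem we may therefore assume that $K$ lies between the centered Euclidean balls of radii $1$ and $N$.

Let $k\ge1$. Markov's inequality for convex bodies [18] bounds the Euclidean norm of $\nabla P$ on $K$ by $2k^2\max_K|P|$. By iteration and Taylor's formula, the derivatives of order $j$ are at most $C_jk^{2j}\max_K|P|$ within distance $k^{-2}$ of $K$. Multiply $P$ by a cutoff at this scale. By (3.1),
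$$
\|\langle U,\phi\rangle\|_0\le C_N\|\phi\|_{H^m}\|u_0\|_0,\qquad m=\lfloor N/2\rfloor+1,
$$
and (3.3) follows. ∎

### 3.2 Estimates of the polynomial coefficients

Differentiation of (3.2) and Rodrigues' formula give
$$
t_\nu=(-1)^{|\nu|}\frac{|\nu|!}{\nu!}\langle U,p^\nu\rangle,\qquad
v_\nu=\frac{\prod_i\sqrt{2\nu_i+1}}{2^{|\nu|}\,\nu!}\int_\Gamma\partial^\nu u(y)\prod_i(1-y_i^2)^{\nu_i}\varrho\,dy. \tag{3.4}
$$

**Theorem 1.** *Under Assumption 1, in both cases and for all $\nu\in\mathcal S$,*
$$
\|c_\nu\|\le C_N\frac{\|f\|_{V^*}}{a_{\min}}(1+|\nu|)^{3N/2+2}\,e^{-b_K(\nu)} .
$$

*Proof.* Apply (3.3) and the first formula in (3.4) with $a(\cdot,y)$ in place of $a_0$. This replaces $K$ by its image under the projective map $p\mapsto p/(1+y\cdot p)$. Therefore
$$
\|\partial^\nu u(y)\|\le C_N\frac{\|f\|_{V^*}}{a_{\min}}(1+|\nu|)^{N+2}\,|\nu|!\,\max_{p\in K}\frac{[p]^\nu}{(1+y\cdot p)^{|\nu|}} .
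$$
Take $y=0$ in the Taylor case, and insert the estimate in (3.4) in the Legendre case. Then use (2.1) and Lemma 1. ∎

The Legendre coefficients are also moments. Define a compactly supported distribution $Z$ by
$$
\langle Z,\phi\rangle=\langle U,\mathcal A\phi\rangle,\qquad \mathcal A\phi(p)=\int_\Gamma\phi(r(p,y))\frac{\varrho\,dy}{1+y\cdot p}\quad(|p|<1).
$$
Then (3.2) and (3.4) yield
$$
v_\nu=(-1)^{|\nu|}\prod_i\sqrt{2\nu_i+1}\ \frac{|\nu|!}{\nu!}\,\langle Z,q^\nu\rangle. \tag{3.5}
$$

## 4. Asymptotic analysis for a general class of moment sequences

In this section $Z$ is any compactly supported $V$-valued distribution on $\mathbb R^N$. Contributions to its moments from different orthants can cancel, so we separate the indices by parity. For $\mu\in\{0,1\}^N$, let $\mathcal S_\mu=\mu+2\mathcal S$. Define the *folded* distribution $Z_\mu$ on $\mathbb R^N_+$ by
$$
\langle Z_\mu,\phi\rangle=\langle Z,\operatorname{sgn}(q)^\mu\phi([q])\rangle,\qquad\phi\in C_c^\infty(\mathbb R_+^N).
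$$

We will show that $\operatorname{supp}Z_\mu$ determines the size of almost all moments with indices in $\mathcal S_\mu$. The first lemma finds a large value of a Laplace transform at every large scale. The second transfers this information to the lattice.

**Lemma 3.** *Let $Y\ne0$ be a compactly supported $V$-valued distribution on $\mathbb R^N$. Put $F(\zeta)=\langle Y,e^{\zeta\cdot x}\rangle$ and $H(\xi)=\max_{x\in\operatorname{supp}Y}\xi\cdot x$. Given $\xi\ne0$ and $\delta>0$, for all large $\tau$ there is $\zeta\in\mathbb C^N$ such that*
$$
|\zeta-\tau\xi|_\infty\le\delta\tau,\qquad\log\|F(\zeta)\|\ge H(\operatorname{Re}\zeta)-\delta\tau .
$$

*Proof.* We use the Ahlfors–Heins theorem [1; 6, Chapter 7] in the following form. Suppose $g$ is bounded and holomorphic in $\operatorname{Re}z>0$, and $e^{cz}g(z)$ is unbounded there for each $c>0$. Then $\tau^{-1}\log|g(\tau e^{i\vartheta})|\to0$ for almost every $\vartheta\in(-\pi/2,\pi/2)$.

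For $\beta\in\mathcal S$ and $v\in V$, let $w$ be the image of the scalar distribution $e^{\beta\cdot x}(Y,v)$ under $x\mapsto\xi\cdot x$. We can choose $\beta,v$ so that
$$
h:=\max\operatorname{supp}w>H(\xi)-\delta/2 .
$$
Otherwise $Y$ would vanish on $\{\xi\cdot x>H(\xi)-\delta/2\}$, because the exponentials $e^{\beta\cdot x}$ span a dense subspace of $C^\infty(\mathbb R^N)$.

The Laplace transform of $w$ is $(F(\beta+z\xi),v)$. By Paley–Wiener–Schwartz, the function
$$
g(z)=(1+z)^{-m}e^{-hz}(F(\beta+z\xi),v)
$$
satisfies the hypotheses above for large $m$. Take $\zeta=\beta+\tau e^{i\vartheta}\xi$ with a sufficiently small nonexceptional $\vartheta$. Then $\log\|F(\zeta)\|\ge\tau h\cos\vartheta-o(\tau)$, while $H(\operatorname{Re}\zeta)=\tau H(\xi)\cos\vartheta+O(1)$. ∎

**Lemma 4.** *For $0<\alpha\le1$ there is $C=C(\alpha,N)\ge1$ with the following property. Let $n\ge1$, $\rho\ge Cn$, $\xi\in\mathbb R^N$ and $\Delta=\{\zeta\in\mathbb C^N:|\zeta-\xi|_\infty\le\rho\}$. If $B\subset\Delta\cap\mathbb Z^N$ has at least $\alpha\rho^N$ points, then every $V$-valued polynomial $P$ of degree at most $n$ satisfies*
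$$
\max_\Delta\|P\|\le C^n\max_B\|P\|.
$$

*Proof.* For $N=1$, select $n+1$ points of $B$ with gaps at least $l=\alpha\rho/(4n)$. Lagrange interpolation gives the factor
$$
\sum_{j=0}^n\frac{(2\rho/l)^n}{j!\,(n-j)!}=\frac{(4\rho/l)^n}{n!}\le(16e/\alpha)^n .
$$
For $N>1$, at least $\alpha\rho^{N-1}/6$ lattice lines in the first direction contain at least $\alpha\rho/(2\cdot3^{N-1})$ points of $B$ each. Apply the one-dimensional estimate on these lines. Then fix $\zeta_1$ and use induction in the remaining variables. ∎

**Theorem 2.** *Let $Q\subset\mathbb R_+^N$ be compact and $\varepsilon>0$. If $Z_\mu\ne0$, put $H(\xi)=\sup\{\xi\cdot\log q:q\in\operatorname{supp}Z_\mu\}$. Then, as $\tau\to\infty$,*
$$
\big|\log\|\langle Z,q^\nu\rangle\|-H(\nu)\big|\le\varepsilon\tau
$$
*for all but $o(\tau^N)$ indices $\nu\in\mathcal S_\mu\cap\tau Q$. If $Z_\mu=0$, then $\tau^{-1}\log\|\langle Z,q^\nu\rangle\|\to-\infty$ uniformly on $\mathcal S_\mu\cap\tau Q$.*

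*Proof.* Choose $L>1$ with $\operatorname{supp}Z\subset(-L,L)^N$, and $\chi\in C_c^\infty(\mathbb R_+^N)$ equal to one on $[\eta,L]^N$. Let $m$ be the order of $Z$. For $\nu\in\mathcal S_\mu\cap\tau Q$ and large $\tau$,
$$
\|\langle Z,q^\nu\rangle-\langle\chi Z_\mu,q^\nu\rangle\|\le C_\eta\tau^m\eta^{\min_i\nu_i-m}L^{|\nu|}.
$$
By taking $\eta$ small, we make this decay at any prescribed exponential rate in $\tau$. This proves the last assertion.

If $Z_\mu\neq0$ and $\eta$ is small, replacing $Z_\mu$ by $\chi Z_\mu$ does not change $H$ on $Q$. In the coordinates $x=\log q$, it therefore suffices to treat $F(\nu)$, with $F,H$ as in Lemma 3. The upper bound follows from
$$
\|F(\zeta)\|\le C(1+|\zeta|)^me^{H(\operatorname{Re}\zeta)}. \tag{4.1}
$$

Let
$$
B_\tau=\{\nu\in\mathbb Z^N\cap\tau Q:\ \log\|F(\nu)\|<H(\nu)-\varepsilon\tau\},
$$
and suppose that $\#B_\tau\ne o(\tau^N)$. Along a sequence $\tau\to\infty$, the measures $\tau^{-N}\sum_{\nu\in B_\tau}\delta_{\nu/\tau}$ converge weakly to a nonzero measure with density at most one. Choose a Lebesgue point $\xi$ of the density at which it has a value $\alpha>0$ and the convex function $H$ is differentiable.

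Let $C$ be the constant of Lemma 4. For a small $\delta>0$, put
$$
\rho=\delta\tau,\qquad n=\lfloor\rho/C\rfloor,\qquad A=e^3C,\qquad G(\zeta)=e^{-\zeta\cdot\nabla H(\xi)}F(\zeta).
$$
Let $\Delta$ be the polydisc with center $\tau\xi$ and radius $\rho$. Convexity and homogeneity give
$$
0\le H(\xi')-\xi'\cdot\nabla H(\xi)=o(|\xi'-\xi|).
$$
So if $\delta$ is small enough, the following hold for large $\tau$ in our sequence:

- $\#(B_\tau\cap\Delta)\ge\alpha\rho^N$;
- $\|G\|\le e^n$ on the concentric polydisc of radius $A\rho$, by (4.1);
- $\|G\|\le e^{n-\varepsilon\tau}\le e^nA^{-n}$ on $B_\tau\cap\Delta$.

By Cauchy's estimate, the Taylor polynomial of $G$ of degree $n$ at $\tau\xi$ differs from $G$ by at most $e^nA^{-n}$ on $\Delta$. Lemma 4 now gives
$$
\max_\Delta\|G\|\le(2C^n+1)e^nA^{-n}\le3e^{-2n}.
$$
But Lemma 3, applied with $\delta/(2C)$, gives a point of $\Delta$ where $\|G\|\ge e^{-n}$. This is a contradiction. ∎

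## 5. Asymptotic convergence rates of best $M$-term approximations

Put $\Sigma_\mu=\operatorname{supp}U_\mu$, a subset of $\{[p]:p\in K\}\cap\mathbb R_+^N$. By (3.4) and Theorem 2, these sets govern the Taylor coefficients. We first show that they govern the Legendre coefficients too.

### 5.1 A support lemma for Legendre expansions

We use the homogeneous extension $\mathcal U$ of $U$ to $\mathbb R^{1+N}$:
$$
\langle\mathcal U,\Phi\rangle=\int_0^\infty\langle U,\Phi(s,s\,\cdot)\rangle\,ds. \tag{5.1}
$$
It is supported in $\{|p|\le\theta s\}$. Folding in $p$ gives a distribution $\mathcal U_\mu$ on $\mathbb R\times\mathbb R_+^N$, with support $\{(s,sp):s>0,\ p\in\Sigma_\mu\}$.

**Lemma 5.** *For the distribution $Z$ in (3.5) and every $\xi\in\mathbb R_+^N$,*
$$
\sup_{q\in\operatorname{supp}Z_\mu}q^\xi=\sup_{p\in\Sigma_\mu,\ y\in\Gamma}r(p,y)^\xi ,
$$
*where an empty supremum is zero.*

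*Proof.* The map $\mathcal A$ commutes with coordinate reflections, and $r_i$ has the sign of $p_i$ or vanishes. Hence $\langle Z_\mu,\phi\rangle=\langle U_\mu,\mathcal A\phi\rangle$, which proves "$\le$".

For the converse, normalize $|\xi|=1$ and let $c$ exceed the left side. Put
$$
\mathcal O=\{(s,q)\in\mathbb R\times\mathbb R_+^N:q^\xi>cs\}.
$$
Let $\mathcal D$ consist of the smooth functions supported in a set $F+\{0\}\times[0,\infty)^N$, with $F\subset\mathcal O$ compact. For $\Psi\in\mathcal D$ define
$$
\tilde{\mathcal A}\Psi(s,p)=\int_\Gamma\Psi(s+y\cdot p,\,q)\,\varrho\,dy,\qquad q_i=\tfrac12p_i(1-y_i^2).
$$
The support of $\tilde{\mathcal A}\Psi$ meets that of $\mathcal U_\mu$ in a compact subset of $\mathbb R\times\mathbb R^N_+$. Rescaling $s$ in (5.1) gives
$$
\langle\mathcal U_\mu,\tilde{\mathcal A}\Psi\rangle=\int_0^\infty\langle Z_\mu,\Psi(s,s\,\cdot)\rangle\,ds=0. \tag{5.2}
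$$

*Localization in $p$.* Let $\Phi\in\mathcal D$, with derivatives evaluated at $(s+y\cdot p,q)$. Since $p_iy_i^2=p_i-2q_i$,
$$
\frac{d}{dy_i}\big(\Phi_s+y_i\Phi_{q_i}\big)=p_i(\Phi_{ss}-\Phi_{q_iq_i})+\Phi_{q_i}+2q_i\Phi_{q_iq_i}.
$$
Integrate over $\Gamma$. The boundary terms vanish because $q_i=0$ at $y_i=\pm1$, so
$$
p_i^{-1}\tilde{\mathcal A}(\Phi_{q_i}+2q_i\Phi_{q_iq_i})=\tilde{\mathcal A}(\Phi_{q_iq_i}-\Phi_{ss}).
$$
Every $\Psi\in\mathcal D$ equals $\Phi_{q_i}+2q_i\Phi_{q_iq_i}$ for some $\Phi\in\mathcal D$: solve this ordinary differential equation with $\Phi=0$ for small $q_i$. Thus $\tilde{\mathcal A}\mathcal D$ is invariant under multiplication by each $p_i^{-1}$. Polynomials in these variables are dense in $C^\infty(\mathbb R^N_+)$. Therefore (5.2) implies
$$
\langle\mathcal U_\mu,\chi(p)\tilde{\mathcal A}\Psi\rangle=0\qquad(\chi\in C^\infty(\mathbb R_+^N),\ \Psi\in\mathcal D). \tag{5.3}
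$$

*A difference equation.* Suppose $r(p^*,y^*)^\xi>c$ for some $p^*\in\Sigma_\mu$. Changing signs and perturbing, we may assume $y^*\in(-1,0)^N$. Put
$$
s^*=1+y^*\cdot p^*,\qquad q_i^*=\tfrac12p_i^*(1-y_i^{*2}),\qquad w_i(p)=\sqrt{p_i^2-2p_iq_i^*}.
$$
Then $(s^*,q^*)\in\mathcal O$. The functions $w_i$ are smooth and positive near $p^*$, and $s^*+|w(p^*)|=1$.

Take $\Psi=g(s)k(q)$, where $g\in C_c^\infty((-\infty,s^*+\delta))$, $\delta$ is small, and $k$ tends to the point mass at $q^*$. Change variables from $y$ to $q$ in each orthant of $\Gamma$. For $p$ near $p^*$ this gives, with convergence in $C^\infty$,
$$
\tilde{\mathcal A}\Psi(s,p)\to\frac{2^{-N}}{\prod_iw_i(p)}\sum_{\sigma\in\{\pm1\}^N}g(s+\sigma\cdot w(p)).
$$
By (5.3), the distribution $Y(s,p)=\mathcal U_\mu(s+|w(p)|,p)$ satisfies
$$
Y(s,p)=-\sum_{\emptyset\ne I\subset\{1,\dots,N\}}Y\Big(s-2\sum_{i\in I}w_i(p),\,p\Big)
$$
for $s<s^*+\delta$ and $p$ near $p^*$. It vanishes for sufficiently negative $s$, and the shifts are bounded below. By induction in $s$, it vanishes for $s<s^*+\delta$. Hence $(1,p^*)\notin\operatorname{supp}\mathcal U_\mu$, a contradiction. ∎

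### 5.2 The exact rate

The sets $\Lambda(\tau)=\{\nu\in\mathcal S:\|c_\nu\|\ge e^{-\tau}\}$ collect the largest coefficients.

**Theorem 3.** *Under Assumption 1, define $\kappa\in(0,\infty]$ by*
$$
\frac1\kappa=2^{-N}\sum_{\mu\in\{0,1\}^N}|\mathcal P_{\Sigma_\mu}|\ \le\ |\mathcal P_K| .
$$
*In both the Taylor and Legendre cases, $\Lambda(\tau)\cap\mathcal S_\mu$ and $\tau\mathcal P_{\Sigma_\mu}\cap\mathcal S_\mu$ differ by $o(\tau^N)$ indices, and*
$$
\lim_{M\to\infty}M^{-1/N}\log E_M=-\kappa^{1/N}.
$$

*Proof.* By Theorem 1, $\|c_\nu\|\le Ce^{-c|\nu|/2}$. So both index sets lie in $\{|\nu|\le C'\tau\}$. Given $\varepsilon>0$, discard the $O(\varepsilon\tau^N)$ indices for which $\min_i\nu_i<\varepsilon\tau$ or $|b_{\Sigma_\mu}(\nu)-\tau|\le2\varepsilon\tau$.

Suppose $\Sigma_\mu\ne\emptyset$. Apply Theorem 2 to (3.4), or to (3.5) using Lemma 5. With (2.1) and Lemma 1 we obtain
$$
\big|\log\|c_\nu\|+b_{\Sigma_\mu}(\nu)\big|\le2\varepsilon\tau
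$$
for all but $o(\tau^N)$ remaining indices in $\mathcal S_\mu$. Such an index belongs to both sets or to neither. If $\Sigma_\mu=\emptyset$, the last assertion of Theorem 2 shows that the remaining indices belong to neither set for large $\tau$. Letting $\varepsilon\to0$ proves the first claim.

Jordan measurability now gives $\tau^{-N}\#\Lambda(\tau)\to1/\kappa$. Equivalently, the decreasing rearrangement $(c_j^*)$ of $(\|c_\nu\|)$ satisfies $j^{-1/N}\log c_j^*\to-\kappa^{1/N}$. Finally, for every $\varepsilon\in(0,1)$,
$$
c^*_{M+1}\le E_M\le C_\varepsilon\sum_{j>M}(c_j^*)^{1-\varepsilon}.
$$
This is immediate in the Taylor case. In the Legendre case, the lower bound follows from orthogonality. The upper bound holds because $\|L_\nu\|_{L^\infty}$ grows polynomially while $\|c_\nu\|$ decays exponentially. The limit follows. ∎

## 6. The optimality of the coefficient estimate

Fix $\psi_1,\dots,\psi_N\in L^\infty(D)$. Let $X$ be a real Banach space embedded continuously and densely in $C(\overline D)$, for example $C^k(\overline D)$. Let $X_+$ be the open set of $a_0\in X$ satisfying Assumption 1.

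We call a subset of $X$ *thin* if it is covered by countably many hypersurfaces $\{F=0,\ DF\ne0\}$, where each $F$ is a real $C^1$ function on an open set. Thin sets are meagre. For separable $X$, they are also null for every nondegenerate Gaussian measure.

**Theorem 4.** *Let $f\ne0$. For every $a_0\in X_+$ outside a thin set, $b_{\Sigma_\mu}=b_K$ on $\mathbb R_+^N$ for all $\mu$. Consequently, in both the Taylor and Legendre cases, $\Lambda(\tau)$ and $\tau\mathcal P_K\cap\mathcal S$ differ by $o(\tau^N)$ indices, and*
$$
\lim_{M\to\infty}M^{-1/N}\log E_M=-|\mathcal P_K|^{-1/N}.
$$

### 6.1 Perturbations of the mean coefficient

Fix a countable set $X_0\subset X$ dense in $C(\overline D)$. We use the following observation:

> **(T)** If $F$ is a smooth map from $X_+$ to a separable Hilbert space, the points where $F=0$ but some derivative of $F$ along directions in $X_0$ is nonzero form a thin set.

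To see this, take a nonzero derivative of least order. Omitting one direction and taking a scalar component gives a function that vanishes at the point and has nonzero differential. Only countably many such functions are needed.

For $z=(z_0,z')$ in the tube $\mathcal T=\{\operatorname{Re}z_0>\max_{i\ge1}|\operatorname{Re}z_i|\}$, put
$$
\ell_z(x)=z_0+z'\cdot p(x),\qquad a_z=a_0\ell_z=z_0a_0+z'\cdot\psi .
$$
Then $\operatorname{Re}a_z\ge a_{\min}\operatorname{Re}z_0$. Let $u_z$ solve (1.1) with coefficient $a_z$. For $g\in L^2(D)^d$, let $\Pi_zg=\nabla v$, where $v\in V$ solves $\nabla\cdot(a_z\nabla v)=\nabla\cdot g$. Thus $\|\Pi_z\|\le(a_{\min}\operatorname{Re}z_0)^{-1}$.

For bounded scalar or matrix fields $B_j$, define a sum over all permutations $\pi$:
$$
G_z[B_1,\dots,B_k]=\sum_\pi\Pi_zB_{\pi(1)}\cdots\Pi_zB_{\pi(k)}\nabla u_z . \tag{6.1}
$$
The derivative of $\nabla u_z$ with respect to $a_0$ in directions $\eta_1,\dots,\eta_k$ is $(-z_0)^kG_z[\eta_1,\dots,\eta_k]$.

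**Lemma 6.** *Let $k\in\mathbb R^d\setminus\{0\}$, let $n$ be the unit vector in its direction, and put $e_k=e^{i\Omega k\cdot x}$. For fixed $z\in\mathcal T$ and $g\in L^2(D)^d$,*
$$
\Pi_z(e_kg)-e_k\,a_z^{-1}nn^\top g\to0\quad\text{in }L^2\quad\text{as }\Omega\to\infty .
$$

*Proof.* Write $g=a_zwn+g'$, where $w=n\cdot g/a_z$ and $g'\perp n$. The field $e_kwn$ is within $o(1)$ of the gradient of an element of $V$, and $\nabla\cdot(e_kg')\to0$ in $V^*$. Both facts are immediate for smooth compactly supported $w,g'$, and follow in general by density. Now use $\Pi_z(a_z\nabla v)=\nabla v$. ∎

**Lemma 7.** *Let $f\ne0$, and let $D_1,\dots,D_J\subset D$ have positive measure. There are coordinate vectors $n_0,\dots,n_J$ and bounded functions $\chi_0,\dots,\chi_J$ with disjoint supports, with $\chi_j=0$ outside $D_j$ for $j\ge1$, such that*
$$
\gamma(a_0):=G_{(1,0)}[B_0,\dots,B_J]\ne0,\qquad B_j=\chi_jn_jn_j^\top,
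$$
*for all $a_0\in X_+$ outside a thin set.*

*Proof.* The map $\gamma$ is real analytic on the connected set of positive functions in $C(\overline D)$. If $\gamma(1)\neq0$, then at every point some derivative, of order zero or higher, is nonzero, and (T) applies. So we take $a_0=1$ and arrange $\gamma\ne0$.

Let $d\ge2$ and $D_0=\{\nabla u_0\ne0\}$. Choose disjoint closed balls $O_j\subset D$ with $|O_j\cap D_j|>0$ for $0\le j\le J$. Write $g_I=G_{(1,0)}[B_i:i\in I]$, so that
$$
g_\emptyset=\nabla u_0,\qquad g_I=\Pi_{(1,0)}\sum_{i\in I}B_ig_{I\setminus\{i\}} .
$$
We choose the $B_j$ successively so that, for $I=\{0,\dots,j\}$, $g_I\ne0$ almost everywhere outside $\bigcup_{i\le j}O_i$.

By the preceding step, or by the choice of $D_0$, the field $g_{I\setminus\{j\}}$ is nonzero almost everywhere on $O_j\cap D_j$. Choose $n_j$, and $\chi_j$ vanishing outside this set, with
$$
\int\chi_j\,n_j\cdot g_{I\setminus\{j\}}\ne0 . \tag{6.2}
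$$
Write $g_I=\nabla v$. The function $v$ is harmonic on the connected set $D\setminus\bigcup_{i\le j}O_i$. If its gradient vanished on a subset of positive measure, $v$ would be constant there. Test the equation for $v$ with a function equal to $n_j\cdot x$ near $O_j$ and zero near the other balls. The integral in (6.2) would then equal $\int_{O_j}n_j\cdot\nabla v=0$. This contradiction completes the induction.

If $d=1$, then $\Pi_{(1,0)}g=g-\bar g$, where the bar denotes the mean over $D$. Normalize $\bar\chi_j=1$. Outside the supports,
$$
\gamma=(-1)^{J+1}J!\sum_j\overline{\chi_ju_0'} .
$$
Since $u_0'$ is not constant, it has two Lebesgue points with different values. Choose $\chi_1,\dots,\chi_J$ supported away from both. Concentrating $\chi_0$ near a suitable one of the two points makes the sum nonzero. ∎

We also need standard facts about Laplace transforms [11, Section 7.4]. Let $g$ be holomorphic on $\mathcal T$ and bounded where $\operatorname{Re}z_0\ge1$. Then $g$ is the Laplace transform, with kernel $e^{-z\cdot(s,p)}$, of a distribution $\check g$ supported in $\mathcal C=\{(s,p):|p|\le s\}$, and $e^{-s}\check g$ is tempered. Each pairing $\langle\check g,\Phi\rangle$ is the integral of $g$ against a Schwartz function on the plane $\operatorname{Re}z=(1,0)$. Moreover, for compact convex $F$,
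$$
\|g(z)\|\le C\max_{(s,p)\in F}e^{-\operatorname{Re}z\cdot(s,p)}\ \ (\operatorname{Re}z_0\ge1)\quad\Longrightarrow\quad\operatorname{supp}\check g\subset F+\mathcal C. \tag{6.3}
$$
By (5.1), the Laplace transform of $\mathcal U$ is $(z_0+z'\cdot T)^{-1}u_0=u_z$. The derivative formula after (6.1) therefore shows that $a_0\mapsto\langle\mathcal U_\mu,\Phi\rangle$ is smooth on $X_+$.

### 6.2 Proof of Theorem 4

*Step 1: the exceptional set.* For rational $p^*\in\mathbb R_+^N$, let
$$
\mathcal O(p^*)=\{(s,p)\in\mathbb R\times\mathbb R_+^N:\ p_i>sp_i^*\text{ for all }i\}.
$$
Remove the thin sets given by (T) for the maps $a_0\mapsto\langle\mathcal U_\mu,\Phi\rangle$. Here $\mu$ and $p^*$ are arbitrary, and $\Phi$ ranges over a countable dense subset of $C_c^\infty(\mathcal O(p^*))$.

Next, consider the countable family of sets of positive measure of the form $\{x\in D:(x,\psi(x))\in Q\}$, where $Q$ is an open rational box. For every finite list from this family, fix the fields of Lemma 7 and remove the corresponding thin set.

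Let $a_0$ be a remaining coefficient, and let $\bar p\in K$ and $p^*$ satisfy $|\bar p_i|>p^*_i$ for all $i$. We claim that
$$
\mathcal U_\mu\ne0\quad\text{on }\mathcal O:=\mathcal O(p^*). \tag{6.4}
$$
This suffices. Indeed, (6.4) gives $p\in\Sigma_\mu$ with $p\geq p^*$, so $b_{\Sigma_\mu}\le h_{p^*}$. Letting $p^*\uparrow[\bar p]$ and varying $\bar p$ gives $b_{\Sigma_\mu}\le b_K$ on $\mathbb R_+^N$. The reverse inequality always holds, and Theorem 3 gives the other assertions.

Suppose that (6.4) fails. Call $g$ *negligible* if the folded distribution $\check g_\mu$ vanishes on $\mathcal O$. This property is preserved by bounded pointwise limits on $\operatorname{Re}z=(1,0)$. It is also preserved by division by $z_0$, which is integration in $s$ from $-\infty$, because $\mathcal O$ is invariant under decreasing $s$.

By our choice of $a_0$, all the functions $G_z[\eta_1,\dots,\eta_k]$ with $\eta_j\in X_0$ are negligible. Bounded almost everywhere convergence of multipliers implies strong convergence on $L^2$. By this and multilinearity,
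$$
G_z[\eta_1,\dots,\eta_k]\ \text{ is negligible for all }\eta_j\in L^\infty(D;\mathbb C). \tag{6.5}
$$

Write $\bar p=\sum_{j=1}^J\bar\alpha_jp^{(j)}$ as a convex combination of points of $R$. Choose $\delta>0$ with
$$
|\bar p_i|-2\delta>(1+\delta)p_i^*\quad\text{for all }i. \tag{6.6}
$$
Since $a_0$ is continuous, our countable family contains sets $D_j$ on which $|p(x)-p^{(j)}|\le\delta$. Let $B_j=\chi_jn_jn_j^\top$, $0\le j\le J$, be the associated fields. Then $\gamma(a_0)\ne0$.

*Step 2: oscillating directions.* Let $k_j$ be multiples of $n_j$ with rationally independent lengths, and let $m_0,\dots,m_J\ge1$ be integers. In (6.5), use $J+1$ groups of directions. Group $j$ consists of
$$
m_j\text{ copies of }\ a_0\mathbf 1_{\{\chi_j\ne0\}}e_{k_j},\qquad\text{and one copy of }\ \chi_je_{-m_jk_j}.
$$

Read a product in (6.1) from right to left as $\Omega\to\infty$. After each multiplication, the field is an exponential times a fixed $L^2$ field, up to $o(1)$. The frequency is zero exactly when every group has been used completely or not at all.

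At a nonzero frequency, Lemma 6 replaces $\Pi_z$ by a multiplication operator. So once a group has been started, the field remains supported in $\{\chi_j\ne0\}$, up to $o(1)$, until the group is finished. Since the supports are disjoint, only products in which each group occurs consecutively survive.

Within group $j$ there are $m_j$ intermediate factors $\Pi_z$. Each of its $(m_j+1)!$ orderings therefore contributes $\chi_j(a_0/a_z)^{m_j}n_jn_j^\top=\ell_z^{-m_j}B_j$. All products are bounded uniformly in $\Omega$ and in $z$ on the plane $\operatorname{Re}z=(1,0)$. We conclude that
$$
G_z[\ell_z^{-m_0}B_0,\dots,\ell_z^{-m_J}B_J]\ \text{ is negligible for all }m_j\ge1. \tag{6.7}
$$

*Step 3: from powers to exponentials.* For $\alpha\in[0,\infty)^{J+1}$, define
$$
g_\alpha(z)=G_z[e^{-\alpha_0\ell_z}B_0,\dots,e^{-\alpha_J\ell_z}B_J].
$$
Fix $\Phi\in C_c^\infty(\mathcal O)$. The function $\alpha\mapsto\langle(\check g_\alpha)_\mu,\Phi\rangle$ is continuous. It has compact support, since (6.3) shows that $\check g_\alpha$ is supported in $s\ge|\alpha|$. The identity
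$$
(m-1)!\,\ell^{-m}=\int_0^\infty t^{m-1}e^{-t\ell}\,dt
$$
and (6.7) show that all its moments vanish. Hence it is identically zero, and every $g_\alpha$ is negligible.

*Step 4: the contradiction.* Take $\alpha=(0,\bar\alpha_1,\dots,\bar\alpha_J)$. Then (6.3) applies with $F=\{1\}\times\{|p-\bar p|\le\delta\}$, and gives
$$
\operatorname{supp}\check g_\alpha\subset\{s\ge1,\ |p-\bar p|\le\delta+s-1\}.
$$
By (6.6), the part with $s<1+\delta$ lies in a single open orthant in $p$, and its reflection into $\mathbb R\times\mathbb R_+^N$ lies in $\mathcal O$. Folding causes no cancellation on this part. Negligibility therefore forces $\check g_\alpha=0$ for $s<1+\delta$.

It follows that $g_\alpha(z_0,0)=O(e^{-(1+\delta/2)z_0})$ as $z_0\to+\infty$. On the other hand, $\ell_{(z_0,0)}=z_0$, so
$$
g_\alpha(z_0,0)=e^{-z_0}z_0^{-J-2}\gamma(a_0).
$$
Since $\gamma(a_0)\ne0$, this is a contradiction. ∎

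**Remark 1 (The exceptional set is needed).** Take $a_0=1$ and $\psi(x)=\Theta(u_0(x))$, where $\Theta:\mathbb R\to\mathbb R^N$ is continuous and $\sup|\Theta|<1$. Then
$$
u(y)=\int_0^{u_0}\frac{dt}{1+y\cdot\Theta(t)},\qquad\nabla u(y)=\frac{\nabla u_0}{a(\cdot,y)} .
$$
If the $\psi_i$ are nonzero with disjoint supports, all coefficients off the coordinate axes vanish, so $E_M$ decays exponentially. For $N\ge2$ this is faster than (1.2). Theorem 4 shows that an arbitrarily small change of $a_0$ destroys this behavior.

For a prescribed coefficient, one can vary the forcing term instead.

**Proposition 1.** *Fix any coefficient satisfying Assumption 1. For $f$ outside a countable union of proper closed subspaces of $V^*$,*
$$
|\mathcal P_R|\le1/\kappa\le|\mathcal P_K|.
$$
*In particular, (1.2) holds if for each $p\in K$ there is $p'\in R$ with $[p']\ge[p]$.*

*Proof.* On gradients, $T_i$ acts as $\Pi_{(1,0)}\psi_i$. Choose $f$ so that $u_0=e_kw/(i\Omega)$, with $k$ a unit vector and $w\in C_c^\infty(D)$. Lemma 6, the exponential series and dominated convergence in (3.1) give
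$$
\nabla\langle U,\phi\rangle-e_k\,\phi(p(x))\,w\,k\to0\quad\text{in }L^2.
$$
Thus the bounded linear map $f\mapsto\langle U_\mu,\phi\rangle$ is nonzero whenever $\phi([p])\ne0$ for some $p\in R$. Exclude its kernel for all $\mu$ and all such $\phi$ in a countable family of bump functions subordinate to a base of $\mathbb R_+^N$. Then every $\Sigma_\mu$ contains $\{[p]:p\in R\}\cap\mathbb R_+^N$, and Theorem 3 applies. ∎

The last condition holds if $R$ is convex. It also holds for $a_0=1$ and $\psi_i=\theta_i\cos(k_i\cdot x)$ when $0\in\overline D$.

### 6.3 Comparison with quasi-optimal approximations

Optimizing the polydisc or polyellipse estimates of [10, 17] over all admissible radii $e^{\lambda_i}$ leads to index sets with limiting shape
$$
\mathcal Q=\{\nu\ge0:\lambda\cdot\nu\le1\ \ \forall\lambda\in Ad\},\qquad Ad=\Big\{\lambda\ge0:\sum_i|p_i|\omega(\lambda_i)\le1\ \ \forall p\in K\Big\}.
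$$
Here one vector of radii must serve all $p\in K$. In the definition of $b_K$, the radii may depend on $p$.

**Corollary 1.** *The set $\mathcal Q$ is the smallest closed, convex, downward closed subset of $[0,\infty)^N$ containing $\mathcal P_K$. Suppose that no $\psi_i$ is zero and that the conclusion of Theorem 4 holds. For $\mathcal B=\mathcal P_K$ or $\mathcal B=\mathcal Q$, truncation to $\tau\mathcal B\cap\mathcal S$ has error*
$$
\exp\big(-(1+o(1))(M/|\mathcal B|)^{1/N}\big),\qquad M=\#(\tau\mathcal B\cap\mathcal S).
$$
*Thus the quasi-optimal sets attain the best $M$-term rate if and only if $\mathcal P_K=\mathcal Q$.*

*Proof.* Put $g_p(\lambda)=\sum|p_i|\omega(\lambda_i)$, and let $\lambda\ge0$. If $g_p(\lambda)\le1$, then $\lambda\cdot\nu\le h_p(\nu)$ for all $\nu\ge0$. If $g_p(\lambda)>1$, convexity gives $h_p(\nu)<\lambda\cdot\nu$ for $\nu=\nabla g_p(\lambda)\ge0$. Hence $Ad$ consists exactly of the $\lambda\geq0$ with $\lambda\cdot\nu\le1$ on $\mathcal P_K$. Separation proves the first assertion.

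For both choices of $\mathcal B$, we have $M\sim|\mathcal B|\tau^N$, and Theorem 1 bounds the error by $e^{-(1-o(1))\tau}$. Points with no zero coordinate are dense in $K$, so Lemma 1 shows that $\mathcal P_K$ is the closure of its interior. For $\beta>1$, the first assertion gives $\beta\mathcal P_K\not\subset\mathcal Q$. Therefore $\beta\mathcal P_K\setminus\mathcal B$ has positive measure. By Theorem 4, for large $\tau$ some omitted coefficient has norm at least $e^{-\beta\tau}$. Let $\beta\downarrow1$. ∎

*Example 1 (Disjoint supports).* Suppose the nonzero functions $\psi_i$ split into groups, with different groups supported on disjoint sets. Let $K_j$ be the convex hull of the essential range of group $j$, divided by $a_0$, on its set. Then, for $\nu\in\mathbb R_+^N$,
$$
b_K(\nu)=\sum_jb_{K_j}(\nu^{(j)}).
$$
Indeed, points of $K$ have the form $(\alpha_jp^{(j)})_j$, with $p^{(j)}\in K_j$ and $\sum\alpha_j\le1$. Concatenating feasible vectors $\lambda^{(j)}$ gives "$\ge$". Choosing $\alpha_j$ proportional to the Lagrange multipliers of the problems defining $h_{p^{(j)}}(\nu^{(j)})$ gives equality. Also, $Ad$ is a product over the groups. By (2.2) and its analogue for $\mathcal Q$, both $N!|\mathcal P_K|$ and $N!|\mathcal Q|$ are multiplicative.

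If each group contains one function, then $b_K(\nu)=\lambda\cdot\nu$, where $\lambda_i>0$ solves $\omega(\lambda_i)=\|\psi_i/a_0\|_{L^\infty}^{-1}$. Anisotropic total degree sets are then generically optimal, and
$$
\kappa=N!\prod_i\lambda_i .
$$
So the constant found in [17] for this case, with the largest admissible radii, is exact for the solution itself.

*Example 2 (Non-convex optimal sets).* Let $N=2$ and $a_0=1$. For $0<\eta<\frac12$, let $\psi$ take the two values
$$
\theta(1-\eta,-\eta)\quad\text{and}\quad\theta(-\eta,1-\eta).
$$
For the values $(0.7,-0.2)$ and $(-0.2,0.7)$, Theorem 1 bounds $\|t_{(k,k)}\|$ by a polynomial times $0.56^k$. The best polydisc gives $0.81^k$. In particular, $|\mathcal Q|>|\mathcal P_K|$.

In the Legendre case, fix $\eta$ and let $\theta\to1$. Each point of $K$ either satisfies $|p|\le1-2\eta$, or is dominated in absolute value by an endpoint. After scaling by $\sqrt{2(1-\theta)}$, the set $\mathcal P_K$ therefore tends to the union of the quarter ellipse
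$$
\Big\{\nu\ge0:\ \frac{\nu_1^2}{1-\eta}+\frac{\nu_2^2}{\eta}\le1\Big\}
$$
and its mirror image in the diagonal. This union has area at most $2\sqrt\eta$, while its convex hull has area at least $(1-\eta)/2$. Thus $|\mathcal Q|/|\mathcal P_K|$ is unbounded.

Placing $N/2$ copies of one such example on disjoint subdomains raises the ratio to the power $N/2$, by Example 1, without changing $a_{\min}$. Both volumes depend continuously on $a_0$, so these gaps persist for the generic mean coefficients near $1$ covered by Theorem 4.

## 7. Concluding remarks

For a generic affine diffusion problem, the number of Taylor or Legendre terms necessary and sufficient for accuracy $\varepsilon$ is
$$
(|\mathcal P_K|+o(1))\log^N(1/\varepsilon).
$$
Index sets achieving this count can be chosen from the input coefficient, without solving the PDE. In the Legendre case these sets are downward closed, and by Céa's lemma the Galerkin method on them attains the same rate in $L^2_\varrho(\Gamma;V)$.

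The lower bounds are asymptotic for fixed $N$, and the proofs give no rate for the $o(1)$ terms. In the Taylor case they concern the coefficient tail; in the Legendre case they concern the approximation error itself. Affine dependence is used in the representation (3.2), and the exact rate for non-affine coefficients remains open.
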